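\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HP}{\mathcal{H}_P}
\newcommand{\LL}{\mathcal{L}^{(1,\infty)}}
\newcommand{\mac}[1]{|#1|_\infty^-}

\title{Banach Limits, Dixmier Traces and the Perturbation Entropy of Non-Singular Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Voiculescu's perturbation entropy $\HP(\theta)$ is defined by means of the Macaev norm. It is comparable to the Kolmogorov--Sinai entropy when $\theta$ is ergodic and preserves a probability measure. Voiculescu asked whether it is a non-trivial invariant of non-singular transformations that have no equivalent invariant probability. We show that it is not. On a non-atomic standard probability space: (i) $\HP(\theta)=\infty$ for every such $\theta$; (ii) if $\theta$ has no absolutely continuous invariant probability, then the contribution of a $q$-set partition to $\HP(\theta)$ takes its largest possible value $\log q$ on a dense set of partitions and vanishes on a residual set of generators; (iii) an ergodic action of a finitely generated group can have finite perturbation entropy only if it has an equivalent invariant probability and its Schreier graphs have two ends. The proofs use Banach limits to construct positive operators in $\LL$ whose Dixmier traces are arbitrarily small compared with the mass that they transport.
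\end{abstract}

\section*{Introduction}

In \cite{V1} Voiculescu introduced the quasicentral modulus, the obstruction to the existence of quasicentral approximate units relative to a normed ideal. In \cite{V3}, \cite{V4} he used the modulus of the Macaev ideal to define the perturbation entropy $\HP(\theta)$ of a transformation $\theta$ (Definition \ref{d:HP} below). He proved that there are universal constants $0<C_1<C_2<\infty$ such that
\begin{equation}\label{e:voic}
C_1h(\theta)\le \HP(\theta)\le C_2h(\theta)
\end{equation}
for every ergodic probability preserving $\theta$, where $h$ is the Kolmogorov--Sinai entropy. The definition involves only the measure class. It was therefore proposed in \cite{V4} as an entropy for non-singular transformations. Whether this gives a non-trivial invariant in the absence of an equivalent invariant probability is recorded as an open problem in \cite[Section 8]{V5}.

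We solve this problem. On a non-atomic space the perturbation entropy of every such transformation is infinite (Theorem \ref{t:main}). Taking an infimum over generators, instead of a supremum over partitions, gives an invariant that is identically zero when there is no absolutely continuous invariant probability (Theorem \ref{t:range}). For free ergodic actions of finitely generated groups we determine exactly when the perturbation entropy is finite. This happens only for virtually cyclic groups with an invariant probability of finite entropy (Theorem \ref{t:group} and Corollary \ref{c:free}).

We use the Riesz semi-norm and its relation to Dixmier traces, as in the work of Lord, Sedaev and Sukochev \cite{LSS} on measurable operators. They use an exponential change of variable to turn the logarithmic means on $\LL$ into Ces\`aro means and Banach limits, and then pass from generalised limits to ordinary convergence. The space $\LL$ is the dual of the Macaev ideal, and in our setting a similar change of variable gives the time along an orbit. A Banach limit in this variable produces large sets which all orbits visit with frequency tending uniformly to zero. Outside these sets a partition can be made to look completely random. Returning to the original variable gives an operator in $\LL$ with small Dixmier traces, and hence a large modulus.

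Several ingredients are due to others. Theorem \ref{t:thin} is a form of the classical criteria of Hajian and Kakutani \cite{HK} and Sucheston \cite{Su}. Lower bounds by duality and upper bounds by averaging projections go back to Voiculescu \cite{V2}, \cite{V3}, and were developed for subshifts and groups by Okayasu \cite{O1}. That the absence of an invariant probability leaves much room for coding is the theme of the generator theorems of Krengel \cite{Kr} and Hochman \cite{Ho}. The statement about ends uses a theorem of Conley, Gaboriau, Marks and Tucker-Drob \cite{CGMT}. Boundary actions of free groups were considered by Okayasu \cite{O2}. Our results concern the supremum over \emph{all} measurable partitions, as in \cite{V5}. They say nothing about the supremum over a restricted family, such as the partitions into cylinder sets.

\medskip
Section 1 recalls Banach limits, the Riesz semi-norm on $\LL$ and the perturbation entropy.

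Section 2 is measure theoretic. It shows that a map with no absolutely continuous invariant probability has partitions whose names decay at the fastest possible rate (Theorem \ref{t:colour}).

Section 3 turns this into a lower bound for the modulus of a partition (Theorem \ref{t:lower}), and proves a complementary upper bound (Theorem \ref{t:upper}).

Section 4 treats actions of finitely generated groups.

Section 5 returns to a single transformation, answers Voiculescu's question and gives examples. It does not depend on Section 4, except in Example \ref{x:rot}.

\section{Preliminaries}

\subsection{Banach Limits and the Riesz Semi-Norm}

A \textbf{Banach limit} is a positive shift invariant linear functional $L$ on $\ell^\infty$ with $L(1)=1$. It lies between $\liminf$ and $\limsup$. A sequence is \textbf{almost convergent} if all Banach limits agree on it.

For a compact operator $K$ with singular values $s_1(K)\ge s_2(K)\ge\dots$ put
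$$
\sigma_N(K)=\sum_{j\le N}s_j(K),\qquad
\mac{K}=\sum_{j\ge1}\frac{s_j(K)}{j},\qquad
\rho(K)=\limsup_{N\to\infty}\frac{\sigma_N(K)}{\log N}.
$$
Here $\mac{\cdot}$ is the \textbf{Macaev norm}, and $\rho$ is the \textbf{Riesz semi-norm} on the ideal $\LL=\{K:\rho(K)<\infty\}$. By \cite[Theorems 6.4 and 6.6]{LSS}, $\rho(Y)$ is the supremum of the Dixmier traces $\Tr_\omega(Y)$ of a positive $Y\in\LL$, and these traces all agree if and only if $\sigma_N(Y)/\log N$ converges. In that case $Y$ is called \textbf{measurable}.

The first lemma is the change of variable $N=e^{bM}$.

\begin{lemma}\label{l:layer}
Let $b,C>0$, and let $Y_n$, $n\ge0$, be positive trace class operators with $\|Y_n\|\le Ce^{-bn}$. Then $Y=\sum_nY_n$ satisfies
$$
\rho(Y)\le\frac1b\,\limsup_{M\to\infty}\frac1M\sum_{n<M}\Tr Y_n .
$$
\end{lemma}

\begin{proof}
For all $M,N$ we have $\sigma_N(Y)\le\sum_{n<M}\Tr Y_n+NCe^{-bM}(1-e^{-b})^{-1}$. Take $M=\lceil b^{-1}\log N\rceil$ and divide by $\log N$.
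\end{proof}

\begin{lemma}\label{l:dual}
Let $Y\in\LL$, and let $K_i$ be finite rank operators that tend weakly to $0$ and are bounded in the Macaev norm. Then
$$
\limsup_i|\Tr(K_iY)|\le\rho(Y)\limsup_i\mac{K_i}.
$$
\end{lemma}

\begin{proof}
Put $\psi(N)=\sum_{j\le N}1/j$ and fix $\epsilon>0$. Choose $N_0$ such that $\sigma_N(Y)\le(\rho(Y)+\epsilon)\psi(N)$ for $N\ge N_0$. Remove finitely many leading terms from the Schmidt expansion of $Y$, so that the remainder $Y'$ has $\|Y'\|\le\epsilon/N_0$. Then $\sigma_N(Y')\le(\rho(Y)+\epsilon)\psi(N)$ for every $N\ge1$. Summation by parts gives
$$
|\Tr(K_iY')|\le\sum_js_j(K_i)s_j(Y')\le(\rho(Y)+\epsilon)\mac{K_i}.
$$
Finally $\Tr(K_i(Y-Y'))\to0$, since $Y-Y'$ has finite rank.
\end{proof}

\subsection{The Quasicentral Modulus and Perturbation Entropy}

By an \textbf{approximate unit} we mean a sequence of finite rank positive contractions converging strongly to $I$. The \textbf{quasicentral modulus} of a finite set $\tau$ of bounded operators is
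$$
k_\infty^-(\tau)=\inf\ \liminf_i\ \max_{T\in\tau}\mac{[A_i,T]},
$$
where the infimum is over all approximate units $(A_i)$. Requiring $(A_i)$ to increase, as in \cite{V5}, gives the same number. Indeed, for a finite rank projection $P$, the operator $P+(I-P)A_i(I-P)$ dominates $P$, and its difference from $A_i$ has bounded rank and norm tending to $0$. A diagonal argument then produces an increasing sequence.

Throughout, $(X,\mu)$ is a \emph{non-atomic standard probability space}. The group $G$ has a finite symmetric generating set $S$, with word length $|g|$, and acts on $X$ by non-singular Borel automorphisms. On $L^2(X,\mu)$ let $p_B$ be multiplication by $1_B$, and let
$$
U_g\xi=\Big(\frac{d(\mu\circ g^{-1})}{d\mu}\Big)^{1/2}\,\xi\circ g^{-1}.
$$
Then $U$ is a unitary representation, $U_gp_BU_g^*=p_{gB}$, and
\begin{equation}\label{e:word}
\mac{[A,U_g]}\le|g|\max_{s\in S}\mac{[A,U_s]}
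\end{equation}
for every finite rank $A$.

\begin{dfn}\label{d:HP}
The \textbf{modulus of a finite measurable partition} $\alpha$ of $X$ is
$$
k(\alpha)=\sup_\varphi\ k_\infty^-\big(\varphi\cup\{U_s:s\in S\}\big),
$$
where $\varphi$ runs over the finite subsets of $\operatorname{span}\{p_B:B\in\alpha\}$. The \textbf{perturbation entropy} of the action is $\HP(G,S)=\sup_\alpha k(\alpha)$.
\end{dfn}

A non-singular automorphism $\theta$ is regarded as an action of $\ZZ$ with $S=\{\theta,\theta^{-1}\}$, and we then write $\HP(\theta)$. Since $\mac{[A,U^*]}=\mac{[A,U]}$ for self-adjoint $A$, this is the definition in \cite[Section 8]{V5}. Replacing $\mu$ by an equivalent measure conjugates all the operators by one unitary, so it changes neither $k(\alpha)$ nor $\HP$.

We say that $A$ \textbf{commutes with} $\alpha$ if it commutes with $p_B$ for every $B\in\alpha$.

\begin{lemma}\label{l:pinch}
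We have $k(\alpha)=\inf\liminf_i\max_{s\in S}\mac{[A_i,U_s]}$, where the infimum is over the approximate units that commute with $\alpha$.
\end{lemma}

\begin{proof}
The inequality $\le$ is clear. For the converse let $R>k(\alpha)$ and $\lambda>0$. There is an approximate unit with $\mac{[A_i,U_s]}<R$ and $\mac{[A_i,\lambda p_B]}<R$ for all $i$, $s\in S$ and $B\in\alpha$. The approximate unit $A_i'=\sum_Bp_BA_ip_B$ commutes with $\alpha$, and $A_i-A_i'=\sum_B[A_i,p_B]p_B$. Hence $\mac{[A_i',U_s]}\le R+2\,\#\alpha\,R/\lambda$. Let $\lambda\to\infty$.
\end{proof}

\section{Null Maps and Banach Limits}

This section shows that, for a map with no absolutely continuous invariant probability: (i) the space is exhausted by sets that orbits visit with uniformly vanishing frequency (Theorem \ref{t:thin}); and (ii) every partition is close to one whose names decay at the maximal rate (Theorem \ref{t:colour}). The map need not be invertible. This will matter in Section 4.

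\subsection{Definitions and Results}

Let $(Z,\nu)$ be a non-atomic standard probability space, and let $f:Z\to Z$ be a Borel map with $\nu\circ f^{-1}\ll\nu$.

\begin{dfn}
The map $f$ is \textbf{null} if there is no $f$-invariant probability absolutely continuous with respect to $\nu$. A Borel set $W\subset Z$ is \textbf{thin} if
$$
\lim_{n\to\infty}\ \sup_{z\in Z}\ \frac1n\,\#\{0\le i<n:f^iz\in W\}=0 .
$$
\end{dfn}

If $W$ is thin, then each sequence $(1_W(f^nz))_n$ is almost convergent to $0$. Finite unions of thin sets are thin.

\begin{thm}\label{t:thin}
If $f$ is null, then there are thin sets $X_1\subset X_2\subset\dots$ with $\nu(X_D)\to1$.
\end{thm}

A \textbf{$q$-colouring} is a Borel map $c:Z\to\{1,\dots,q\}$. We identify it with the partition into its level sets, and write
$$
[z]_n=\{z'\in Z:\ c(f^iz')=c(f^iz)\text{ for }0\le i<n\}.
$$

\begin{dfn}
A $q$-colouring is \textbf{saturated} if
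$$
\lim_{n\to\infty}-\frac1n\log\nu([z]_n)=\log q\qquad\text{for almost every }z.
$$
\end{dfn}

For an ergodic probability preserving map, the Shannon--McMillan--Breiman theorem rules out saturated colourings as soon as $\log q$ exceeds the entropy. For null maps there is no restriction.

\begin{thm}\label{t:colour}
Let $f$ be null, $q\ge2$ and $\epsilon>0$. For every $q$-colouring $c_0$ there is a saturated $q$-colouring $c$ with $\nu(c\ne c_0)<\epsilon$.
\end{thm}

Both theorems are proved in Section 2.2. We shall recognise null maps by the following test.

\begin{lemma}\label{l:test}
Let $B_n\subset Z$ be Borel sets with $\nu(B_n)\to0$ and $f(B_n)\subset B_n$. If almost every orbit enters every $B_n$, then $f$ is null.
\end{lemma}

\begin{proof}
Let $\lambda\ll\nu$ be an invariant probability. The sets $f^{-j}B_n$ increase with $j$ to a set of full measure, so $\lambda(B_n)=1$ for every $n$. This contradicts $\lambda\ll\nu$.
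\end{proof}

\subsection{Technical Results}

\begin{lemma}\label{l:banach}
Let $f$ be null, let $L$ be a Banach limit and let $\epsilon>0$. There is a Borel set $A$ with $\nu(A)>1-\epsilon$ and $L\big((\nu(f^{-n}A))_n\big)=0$.
\end{lemma}

\begin{proof}
The set function $\lambda(A)=L((\nu(f^{-n}A))_n)$ is finitely additive, $f$-invariant and zero on $\nu$-null sets. Let $\lambda_c(A)$ be the infimum of $\sum_i\lambda(A_i)$ over the countable Borel partitions $(A_i)$ of $A$. This is the largest countably additive measure dominated by $\lambda$ \cite{YH}. The measure $\lambda_c\circ f^{-1}$ is dominated by $\lambda\circ f^{-1}=\lambda$, and hence by $\lambda_c$. The two measures have the same total mass, so $\lambda_c$ is invariant. Since $\lambda_c\ll\nu$ and $f$ is null, $\lambda_c=0$.

Thus for each $j\ge1$ there is a countable partition of $Z$ with $\sum_i\lambda(A_i)<\epsilon2^{-j}$. A suitable finite union $A^{(j)}$ of its atoms has $\lambda(A^{(j)})<\epsilon2^{-j}$ and $\nu(A^{(j)})>1-\epsilon2^{-j}$. Take $A=\bigcap_jA^{(j)}$.
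\end{proof}

\subsubsection*{Proof of Theorem \ref{t:thin}}

It suffices to find a thin set of measure greater than $1-2\epsilon$. Take $A$ from Lemma \ref{l:banach}. We choose integers $0=n_1<n_2<\dots$ with
$$
\sum_{i<j}\nu\big(f^{-(n_j-n_i)}A\big)<\epsilon2^{-j}.
$$
This is possible because, given $n_1,\dots,n_{j-1}$, the left side is a non-negative sequence in the variable $n_j$ on which $L$ vanishes, so its lower limit is $0$. Put
$$
W=A\setminus\bigcup_{i<j}f^{-(n_j-n_i)}A .
$$
Then $\nu(W)>1-2\epsilon$, and the sets $f^{-n_j}W$ are pairwise disjoint. Fix $z$ and let $v=\#\{0\le i<n:f^iz\in W\}$. For each $j$, at least $v-n_j$ of the points $f^iz$, $0\le i<n$, lie in $f^{-n_j}W$. Summing over $j\le l$ gives $l(v-n_l)\le n$. Hence $v/n\le1/l+n_l/n$ for all $z$, $n$ and $l$, and $W$ is thin. \hfill$\Box$

\subsubsection*{Proof of Theorem \ref{t:colour}}

Take $X_D$ from Theorem \ref{t:thin}. After passing to the conull forward invariant set $\bigcap_if^{-i}(\bigcup_DX_D)$, we may assume $Z=\bigcup_DX_D$. A periodic point would return to some $X_D$ with positive frequency, so $f$ has no periodic points. Choose $N_1<N_2<\dots$ such that
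\begin{equation}\label{e:freq}
\#\{0\le i<n:f^iz\in X_D\}\le n/D\qquad(z\in Z,\ n\ge N_D),
\end{equation}
and choose $D_0$ with $\nu(X_{D_0})>1-\epsilon$.

For each $D\ge D_0$, divide $X_{D+1}\setminus X_D$ into countably many Borel sets $P$, called cells, such that
\begin{itemize}
\item[(a)] $\nu(f^{-j}P)\le q^{-N_{D+1}}$ for $0\le j<N_{D+1}$;
\item[(b)] $P\cap f^{-j}P=\emptyset$ for $1\le j<N_{D+1}$.
\end{itemize}
Condition (a) can be met because the finite measure $\sum_{j<N_{D+1}}\nu\circ f^{-j}$ is absolutely continuous, and so non-atomic. For (b), enumerate a countable algebra of Borel sets that separates points. Classify each $z$ by the first set of the algebra that contains $z$ and none of the points $f^jz$, $1\le j<N_{D+1}$. A common refinement satisfies both conditions.

Define a random colouring $c$ as follows. On $X_{D_0}$ put $c=c_0$. Give each cell a constant colour, uniformly and independently of the other cells.

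Fix $z$ and $n\ge N_{D_0}$, and define $D=D(n)$ by $N_D\le n<N_{D+1}$. Let $J=\{0\le i<n:f^iz\notin X_D\}$. By \eqref{e:freq}, $\#J\ge n(1-1/D)$. For $i\in J$ let $P_i$ be the cell containing $f^iz$. It lies in $X_{D'+1}\setminus X_{D'}$ for some $D'\ge D$, and $N_{D'+1}>n$. By (b) the cells $P_i$, $i\in J$, are distinct. By (a) the set
$$
Z_{z,n}=\bigcup_{i\in J}\ \bigcup_{0\le j<n}f^{-j}P_i
$$
has measure at most $n^2q^{-n}$.

Let $z'\notin Z_{z,n}$, and condition on the colours of all cells other than the $P_i$, $i\in J$. This determines $c(f^jz')$ for all $j<n$. The colours $c(f^iz)$, $i\in J$, remain independent and uniform. So $z'\in[z]_n$ with probability at most $q^{-\#J}$. Integrating over $z'$ gives
$$
\mathbb{E}\,\nu([z]_n)\le n^2q^{-n}+q^{-\#J}\le2n^2q^{-n(1-1/D(n))}.
$$
Consequently
$$
\mathbb{E}\int_Z\ \sum_{n\ge N_{D_0}}n^{-4}q^{n(1-1/D(n))}\,\nu([z]_n)\,d\nu(z)<\infty .
$$
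Fix a realisation of $c$ for which the series converges for almost every $z$. Since $D(n)\to\infty$, we get $\liminf_n-n^{-1}\log\nu([z]_n)\ge\log q$ almost everywhere.

There are at most $q^n$ sets $[z]_n$, so $\nu\{z:\nu([z]_n)<n^{-2}q^{-n}\}\le n^{-2}$. By the Borel--Cantelli lemma the upper limit is at most $\log q$ almost everywhere. \hfill$\Box$

\section{The Modulus of a Partition}

We return to the action of $G$ on $(X,\mu)$. In this section we: (i) bound $k(\alpha)$ from below, using a null map that moves along the orbits by bounded steps; and (ii) for a single transformation, bound $k(\alpha)$ from above by the growth of the number of names.

\subsection{Definitions and Results}

\begin{dfn}
A \textbf{walk} is a map $f:Z\to Z$ of the form $f(z)=\gamma(z)z$, where $Z\subset X$ is a Borel set of positive measure and $\gamma:Z\to G$ is a Borel map with finite range. The elements of the range are the \textbf{steps} of the walk.
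\end{dfn}

The preimage of a null set under a walk is null. So Section 2 applies, with $\nu$ the normalised restriction of $\mu$ to $Z$.

\begin{thm}\label{t:lower}
Let $f$ be a null walk with set of steps $F$, and put $r=\#F$ and $\ell=\sum_{g\in F}|g|$. Let $c$ be a saturated $q$-colouring of $Z$, where $q>r$. Extend $c$ and $\gamma$ to $X$ without enlarging their target sets, and let $\alpha$ be the partition of $X$ into the level sets of $(c,\gamma)$. Then
$$
k(\alpha)\ge\frac{\log q-\log r}{\ell}.
$$
\end{thm}

\begin{cor}\label{c:null}
If the action has a null walk, then $\HP(G,S)=\infty$.
\end{cor}

\begin{proof}
By Theorem \ref{t:colour}, saturated $q$-colourings exist for every $q\ge2$. The numbers $r$ and $\ell$ do not depend on $q$.
\end{proof}

For a non-singular automorphism $\theta$, let $N_\alpha(n)$ be the number of atoms of positive measure in $\bigvee_{i=0}^{n-1}\theta^{-i}\alpha$.

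\begin{thm}\label{t:upper}
For a non-singular automorphism $\theta$ and a finite partition $\alpha$,
$$
k(\alpha)\le\limsup_{n\to\infty}\frac1n\log N_\alpha(n).
$$
\end{thm}

\subsection{Technical Results}

Assume the hypotheses of Theorem \ref{t:lower}, and extend $f$ to $X$ by $f(x)=\gamma(x)x$. By Egorov's theorem there is a set $E\subset Z$ of positive measure on which $-n^{-1}\log\nu([z]_n)\to\log q$ uniformly.

For $B\in\alpha$ let $g_B$ be the value of $\gamma$ on $B$, and put $V_B=U_{g_B}p_B$. Write $\xi\otimes\xi$ for the operator $\langle\cdot,\xi\rangle\xi$, and define
\begin{equation}\label{e:Y}
Y_0=1_E\otimes1_E,\qquad Y_{n+1}=\sum_{B\in\alpha}V_BY_nV_B^*,\qquad Y=\sum_{n\ge0}Y_n .
\end{equation}

\begin{lemma}\label{l:Y}
We have $\Tr Y_n=\mu(E)$ for all $n$. The series for $Y$ converges in norm, and
$$
\rho(Y)\le\frac{\mu(E)}{\log q-\log r}.
$$
\end{lemma}

\begin{proof}
The first assertion holds because $\sum_BV_B^*V_B=I$. For a word $w=(B_0,\dots,B_{n-1})$ in the atoms of $\alpha$, put
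$$
g_w=g_{B_{n-1}}\cdots g_{B_0},\qquad [w]=\{x:f^ix\in B_i\text{ for }0\le i<n\}.
$$
On $[w]$ we have $f^n=g_w$. Induction on $n$ gives $V_{B_{n-1}}\cdots V_{B_0}=U_{g_w}p_{[w]}$. Therefore
\begin{equation}\label{e:Yn}
Y_n=\sum_w\,(U_{g_w}1_{E\cap[w]})\otimes(U_{g_w}1_{E\cap[w]}).
\end{equation}

Let $\log r<b<\log q$. By the choice of $E$ there is $C$ with $\nu([z]_n)\le Ce^{-bn}$ for all $z\in E$ and all $n$. If $z\in E\cap[w]$, then $E\cap[w]\subset[z]_n$. Hence $\mu(E\cap[w])\le Ce^{-bn}$ for every $w$.

The element $g_w$ takes at most $r^n$ values. The vectors in \eqref{e:Yn} that share a value of $g_w$ are orthogonal, since the sets $[w]$ are disjoint. So $\|Y_n\|\le Cr^ne^{-bn}$. Apply Lemma \ref{l:layer} with exponent $b-\log r$, and let $b\to\log q$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{t:lower}}

Let $A$ be a finite rank operator commuting with $\alpha$. Then
$$
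\Tr(AY_n)-\Tr(AY_{n+1})=\sum_{B\in\alpha}\Tr\big((A-U_{g_B}^*AU_{g_B})\,p_BY_np_B\big).
$$
Sum over $n\ge0$. Since $\|Y_n\|\to0$, we obtain
\begin{equation}\label{e:tele}
\langle A1_E,1_E\rangle=\sum_{g\in F}\Tr\big((A-U_g^*AU_g)\,Y^g\big),\qquad Y^g=\sum_{B:\,g_B=g}p_BYp_B .
\end{equation}
Passing to diagonal blocks does not increase $\sigma_N$, so $\rho(Y^g)\le\rho(Y)$.

Let $R>k(\alpha)$. By Lemma \ref{l:pinch} there is an approximate unit $(A_i)$ commuting with $\alpha$ such that $\mac{[A_i,U_s]}<R$ for all $i$ and all $s\in S$. The operators $A_i-U_g^*A_iU_g$ tend strongly to $0$, and by \eqref{e:word} their Macaev norms are at most $|g|R$. Put $A=A_i$ in \eqref{e:tele} and apply Lemmas \ref{l:dual} and \ref{l:Y}. This gives
$$
\mu(E)\le\ell R\,\rho(Y)\le\frac{\ell R\,\mu(E)}{\log q-\log r}.
$$
Let $R$ decrease to $k(\alpha)$. \hfill$\Box$

\subsubsection*{Proof of Theorem \ref{t:upper}}

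Write $U=U_\theta$, and fix a finite dimensional subspace $V\subset L^2(X,\mu)$. For $m\ge0$ let $V_m$ be the span of the vectors
$$
U^jp_B\xi,\qquad \xi\in V,\quad a,b\ge0,\quad a+b=m,\quad -a\le j\le b,\quad B\in\bigvee_{i=-a}^b\theta^{-i}\alpha .
$$
Then $V\subset V_0\subset V_1\subset\dots$ and $U^{\pm1}V_m\subset V_{m+1}$. Since $\theta$ is non-singular,
$$
\dim V_m\le(m+1)^2N_\alpha(m+1)\dim V .
$$
For $B'\in\alpha$ we have $p_{B'}U^jp_B=U^jp_{B\cap\theta^{-j}B'}$. So the projection $P_m$ onto $V_m$ commutes with $\alpha$.

Put $A=M^{-1}\sum_{m=0}^{M-1}P_m$. From $U^{\pm1}P_mU^{\mp1}\le P_{m+1}$ we get $U^{\pm1}AU^{\mp1}\le A+M^{-1}I$. Hence $\|[A,U]\|\le1/M$. The rank of $[A,U]$ is at most $2\dim V_M$, so
$$
\mac{[A,U]}\le\frac{1+\log(2\dim V_M)}{M}.
$$
As $M\to\infty$, the upper limit of the right side is at most $\limsup_nn^{-1}\log N_\alpha(n)$. The positive contraction $A$ commutes with $\alpha$ and is the identity on $V$. Let $V$ run through an increasing sequence with dense union, choose $M$ large for each $V$, and apply Lemma \ref{l:pinch}. \hfill$\Box$

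\section{Actions of Finitely Generated Groups}

By Corollary \ref{c:null}, an action of finite perturbation entropy has no null walk. This section shows how restrictive that is. The difficulty is that the failure of an invariant measure need not be visible on any single group element, so the walk has to be built from pieces of several elements.

\subsection{Definitions and Results}

The \textbf{Schreier graph} of the action has vertex set $X$ and edges $\{x,sx\}$, where $s\in S$ and $sx\ne x$. Its components are the orbits.

\begin{thm}\label{t:group}
Suppose that the action of $G$ on $(X,\mu)$ is ergodic and that $\HP(G,S)<\infty$. Then
\begin{itemize}
\item[(i)] there is a $G$-invariant probability equivalent to $\mu$;
\item[(ii)] almost every component of the Schreier graph has exactly two ends.
\end{itemize}
\end{thm}

For free actions there is a converse.

\begin{cor}\label{c:free}
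An essentially free ergodic action has $\HP(G,S)<\infty$ if and only if $G$ has an infinite cyclic subgroup $\langle\theta\rangle$ of finite index, and there is an equivalent $G$-invariant probability for which $h(\theta)<\infty$.
\end{cor}

The proofs occupy Section 4.2. We do not claim a converse to Theorem \ref{t:group} for actions that are not free.

\subsection{Technical Results}

In Lemmas \ref{l:stab}--\ref{l:contract} we assume the hypotheses of Theorem \ref{t:group}. Invariant null sets are discarded without comment. Since the action is ergodic and $\mu$ is non-atomic, all orbits are then infinite.

The walks we need have a finite memory. To accommodate it, let $G'=G\times\Sym(S)$ act coordinatewise on $X'=X\times S$. Let $\mu'$ be the product of $\mu$ and the uniform measure, and let $S'=(S\times\{1\})\cup(\{1\}\times\Sym(S))$. This action is ergodic.

\begin{lemma}\label{l:stab}
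The action of $G'$ on $X'$ has no null walk.
\end{lemma}

\begin{proof}
Every finite partition of $X'$ is refined by $\{B\times\{s\}:B\in\alpha,\ s\in S\}$ for some finite partition $\alpha$ of $X$. If $A$ commutes with $\alpha$, then $A\otimes I$ commutes with this partition and with $\Sym(S)$. Also $\mac{K\otimes I}\le\#S\,\mac{K}$. By Lemma \ref{l:pinch}, $\HP(G',S')\le\#S\cdot\HP(G,S)<\infty$. Apply Corollary \ref{c:null}.
\end{proof}

\begin{lemma}\label{l:contour}
There is a walk $t:Z\to Z$ for $G'$ such that $t$ is bijective and aperiodic, $Z$ meets every fibre $\{x\}\times S$, and $t$ preserves a probability $\nu$ equivalent to $\mu'|_Z$.
\end{lemma}

\begin{proof}
We first build a forest by Bor\r{u}vka's algorithm. Fix a Borel linear order on the edges of the Schreier graph. Let $T_0$ have no edges. Obtain $T_{n+1}$ from $T_n$ by adding the least edge leaving each finite component of $T_n$, and put $T=\bigcup_nT_n$.

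Every edge of $T$ is the least edge leaving some finite set. The greatest edge of a cycle cannot have this property, because a cycle that leaves a set also re-enters it. So $T$ is a forest. A finite component of $T$ would be a component of some $T_n$, and would be enlarged at the next stage. So all components of $T$ are infinite.

Order $S$. Identify a directed edge $(x,y)$ of $T$ with $(x,s)\in X'$, where $s$ is the first generator with $sx=y$. Let $Z$ be the set of directed edges. The order of $S$ gives a cyclic order on the $T$-neighbours of each vertex. Define
$$
t(x,y)=(y,x'),
$$
where $x'$ is the successor of $x$ among the $T$-neighbours of $y$. This is a bijection of $Z$, and its steps lie in $S\times\Sym(S)$.

A periodic orbit of $t$ would be a closed path in a tree, and so would traverse each of its edges in both directions. With $(x,y)$ it would contain $(y,x')$, and hence $(x',y)$. It would therefore contain all edges at $y$, and by connectedness all edges of an infinite tree. Thus $t$ is aperiodic.

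By Lemma \ref{l:stab}, every $t$-invariant set of positive measure carries an absolutely continuous $t$-invariant probability. The set where the density of such a probability is positive is $t$-invariant. By exhaustion, countably many of these sets cover $Z$. Let $\nu$ be a convex combination, with positive weights, of the corresponding probabilities.
\end{proof}

\begin{lemma}\label{l:finite}
The map $t$ has finitely many ergodic components.
\end{lemma}

\begin{proof}
Otherwise there are $t$-invariant sets $A_n\subset Z$, $n\ge1$, with $0<\mu'(A_n)<2^{-n}$. We join them by paths of small total measure.

Enumerate $G'=\{g_1,g_2,\dots\}$ and fix a word in $S'$ for each $g_i$. Let $H_i$ be the finite set of partial products met when this word is applied letter by letter, including $1$ and $g_i$. By ergodicity of $G'$, the sets $C_{n,i}=A_n\cap g_i^{-1}A_{n+1}$, $i\ge1$, cover $A_n$.

Each $C_{n,i}$ contains a subset $C'_{n,i}$ of arbitrarily small measure that meets almost every $t$-orbit meeting $C_{n,i}$. To see this, apply Rokhlin's lemma to the aperiodic transformation induced by $t$ on $C_{n,i}$, and take the base of a tall tower together with the complement of the tower. Choose these subsets so small that
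$$
\Gamma_n=\bigcup_i\ \bigcup_{h\in H_i}hC'_{n,i}
$$
has $\mu'(\Gamma_n)<2^{-n}$. Put $B_n=\bigcup_{m\ge n}(A_m\cup\Gamma_m)$. These sets decrease and $\mu'(B_n)\to0$, so we may assume that their intersection is empty.

Let $F$ consist of $S'$ and the steps of $t$. By Poincar\'e recurrence, the forward $t$-orbit of almost every point of $A_n$ reaches some $C'_{n,i}\subset\Gamma_n$. From a point of $\Gamma_n$ we reach $A_{n+1}$, without leaving $\Gamma_n$, by completing the appropriate word. So every $z\in B_n\setminus B_{n+1}$ is joined to $B_{n+1}$ by a path in $B_n$ with steps in $F$. Let $f(z)$ be the next point on a shortest such path, ties being broken by a fixed order on $F$.

Then $f:B_1\to B_1$ is a walk, $f(B_n)\subset B_n$, and every orbit enters every $B_n$. By Lemma \ref{l:test}, $f$ is null. This contradicts Lemma \ref{l:stab}.
\end{proof}

\begin{lemma}\label{l:contract}
Let $A$ be an ergodic component of $t$. Then $\nu(gC)=\nu(C)$ for all $g\in G'$ and all Borel sets $C\subset A\cap g^{-1}A$.
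\end{lemma}

\begin{proof}
Suppose not. Replacing $g$ by $g^{-1}$ if necessary, we find a set $C\subset A\cap g^{-1}A$ of positive measure on which $J=d(\nu\circ g)/d\nu<1$. Define a walk $f:A\to A$ by $f=g$ on $C$ and $f=t$ on $A\setminus C$. Put $J=1$ on $A\setminus C$. By Lemma \ref{l:stab}, $f$ has an invariant probability $\lambda=\phi\nu$.

Almost every forward $t$-orbit in $A$ meets $C$, and $f$ agrees with $t$ until then. So the sets $f^{-j}C$ cover $A$ up to a null set, and $\lambda(C)>0$.

If $D\subset C$ or $D\subset A\setminus C$, then $f$ is injective on $D$ and
$$
\int_D(\phi\circ f)\,J\,d\nu=\lambda(fD)=\lambda(f^{-1}fD)\ge\lambda(D)=\int_D\phi\,d\nu .
$$
Hence $(\phi\circ f)J\ge\phi$ almost everywhere. It follows that $\phi\circ f\ge\phi$, with strict inequality $\lambda$-almost everywhere on $C$. Thus $\int\arctan(\phi\circ f)\,d\lambda>\int\arctan\phi\,d\lambda$, contrary to the invariance of $\lambda$.
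\end{proof}

For part (ii) of the theorem we use the following result of \cite{CGMT}.

\medskip\noindent
\textbf{Theorem (Conley, Gaboriau, Marks and Tucker-Drob).} \emph{Consider a locally finite measure preserving Borel graph on a standard probability space. Suppose that its components are infinite, and that the union of its two-ended components is null. Then, on an invariant conull set, it has a Borel spanning subforest all of whose components are one-ended.}

\subsubsection*{Proof of Theorem \ref{t:group}}

(i) Let $A$ be an ergodic component of $t$. By ergodicity of $G'$, we can partition $X'$ into Borel sets $D_i$ with $g_iD_i\subset A$. Define
$$
\lambda(B)=\sum_i\nu\big(g_i(B\cap D_i)\big).
$$
By Lemma \ref{l:contract} this measure does not depend on the choices made, and is therefore $G'$-invariant. It is $\sigma$-finite and equivalent to $\mu'$.

Since $t$ is a bijective walk, it preserves $\lambda|_Z$. So $d\lambda/d\nu$ is finite and $t$-invariant, and hence constant on each ergodic component of $t$. By Lemma \ref{l:finite}, $\lambda(Z)<\infty$. The finitely many translates of $Z$ by $\Sym(S)$ cover $X'$, so $\lambda$ is finite. Its normalised projection to $X$ is the required probability.

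(ii) By (i) we may assume that $\mu$ is invariant. If (ii) fails, then by ergodicity the union of the two-ended components is null. Take the subforest given by the theorem just quoted, and let $f(x)$ be the neighbour of $x$ in the direction of the end of its tree. This is a walk with steps in $S$. In a locally finite one-ended tree each vertex has finitely many descendants. So the sets $B_n=f^n(X)$ decrease to the empty set. By Lemma \ref{l:test}, $f$ is null, contrary to Corollary \ref{c:null}. \hfill$\Box$

\subsubsection*{Proof of Corollary \ref{c:free}}

For a free action the components of the Schreier graph are Cayley graphs of $G$, and a group with two ends is virtually infinite cyclic. By Theorem \ref{t:group} we may therefore assume that $\mu$ is invariant and that $\langle\theta\rangle$ has finite index. We must show that $\HP(G,S)<\infty$ if and only if $h(\theta)<\infty$.

By \eqref{e:word}, $\HP(\theta)\le|\theta|\,\HP(G,S)$. Conversely, let $R$ be a set of representatives of the left cosets of $\langle\theta\rangle$. For $s\in S$ and $u\in R$ write $su=u'\theta^{a(s,u)}$. For fixed $s$, the map $u\mapsto u'$ is a permutation of $R$. If $A$ commutes with $\bigvee_{u\in R}u^{-1}\alpha$, then
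$$
A'=\frac1{\#R}\sum_{u\in R}U_uAU_u^*
$$
commutes with $\alpha$, and $\mac{[A',U_s]}\le\max|a|\cdot\mac{[A,U_\theta]}$. By Lemma \ref{l:pinch}, $\HP(G,S)\le\max|a|\cdot\HP(\theta)$.

A $\theta$-invariant set of positive measure has measure at least $1/\#R$, so $\theta$ has finitely many ergodic components. Taking compressions and direct sums of approximate units shows that $\HP(\theta)$ lies between the maximum and the sum of the perturbation entropies of the components. Now apply \eqref{e:voic} to each component. \hfill$\Box$

\section{Application to Voiculescu's Problem}

In this section $\theta$ is a non-singular automorphism of the non-atomic standard probability space $(X,\mu)$. It need not be ergodic or conservative.

\begin{thm}\label{t:main}
If $\theta$ has no invariant probability equivalent to $\mu$, then $\HP(\theta)=\infty$.
\end{thm}

\begin{proof}
Consider the sets $\{d\lambda/d\mu>0\}$, where $\lambda\ll\mu$ is a finite invariant measure. They are $\theta$-invariant, and the family is closed under countable unions. Choose one of maximal measure. By hypothesis its complement $Z$ has positive measure, and by maximality $\theta|_Z$ is a null walk. Apply Corollary \ref{c:null}.
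\end{proof}

Together with \eqref{e:voic}, this identifies the transformations of finite perturbation entropy.

\begin{cor}
An ergodic $\theta$ has $\HP(\theta)<\infty$ if and only if it has an equivalent invariant probability of finite Kolmogorov--Sinai entropy.
\end{cor}

One might hope to obtain a non-trivial invariant by bounding the number of atoms of $\alpha$, or by restricting attention to generators. The next theorem shows that neither the supremum over $q$-set partitions nor the infimum over generators distinguishes null automorphisms. Let $\mathcal{P}_q$ be the space of $q$-colourings of $X$ modulo null sets, with the complete metric $\mu(c\ne c')$.

\begin{thm}\label{t:range}
Let $\theta$ be null and $q\ge2$. Then $k(\alpha)\le\log q$ for all $\alpha\in\mathcal{P}_q$, and
\begin{itemize}
\item[(i)] $k(\alpha)=\log q$ on a dense subset of $\mathcal{P}_q$;
\item[(ii)] the generators $\alpha$ with $k(\alpha)=0$ form a residual subset of $\mathcal{P}_q$.
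\end{itemize}
\end{thm}

\begin{proof}
The upper bound is Theorem \ref{t:upper}. Part (i) follows from Theorem \ref{t:colour} and Theorem \ref{t:lower} with $F=\{\theta\}$ and $r=\ell=1$.

For (ii), take thin sets $X_D$ from Theorem \ref{t:thin}. The colourings equal to $1$ outside some $X_D$ are dense. For such a colouring every name of length $n$ has $o(n)$ letters different from $1$, uniformly in the name. So $\log N_\alpha(n)=o(n)$, and $k(\alpha)=0$ by Theorem \ref{t:upper}.

Fix a dense sequence $(\xi_j)$ in $L^2(X,\mu)$. Let $O_i$ be the set of $\alpha\in\mathcal{P}_q$ for which there is a finite rank positive contraction $A$ with
$$
\max_{j\le i}\|(I-A)\xi_j\|<\frac1i,\qquad \mac{[A,U_\theta]}<\frac1i,\qquad \max_{B\in\alpha}\mac{[A,p_B]}<\frac1i .
$$
For fixed $A$ of finite rank, $\mac{[A,p_B]}$ is continuous in $B$. So $O_i$ is open. The set $\{k=0\}$ equals $\bigcap_iO_i$, and is thus a dense $G_\delta$.

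That generators are residual is essentially Krengel's theorem \cite{Kr}; here is the short argument. For a Borel set $B$ and $\epsilon>0$, let $O(B,\epsilon)$ be the open set of colourings $c$ such that $\mu(\theta^n\{c=1\}\,\triangle\,B)<\epsilon$ for some $n\ge0$. Choose $D$ with $\mu(X_D)>1-\epsilon$. Since $X_D$ is thin, $\inf_n\mu(\theta^{-n}X_D)=0$. Any colouring can be changed on $\theta^{-n}X_D$ alone so that $\theta^n\{c=1\}$ agrees with $B$ on $X_D$. Hence $O(B,\epsilon)$ is dense. Let $B$ run through a countable dense subset of the measure algebra, and $\epsilon$ through the numbers $1/i$. The intersection of the sets $O(B,\epsilon)$ is residual and consists of generators.
\end{proof}

For the partitions in (i) the modulus is given exactly by a Dixmier trace.

\begin{thm}
Let $\theta$ be null, let $\alpha\in\mathcal{P}_q$ be saturated, and define $Y$ by \eqref{e:Y} with $f=\theta$. Then $Y$ is measurable, and for every Dixmier trace
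$$
\Tr_\omega(Y)=\frac{\mu(E)}{\log q}=\frac{\Tr Y_0}{k(\alpha)} .
$$
\end{thm}

\begin{proof}
By Lemma \ref{l:Y}, $\rho(Y)\le\mu(E)/\log q$. By \eqref{e:Yn}, $Y_n$ has rank at most $q^n$. So the projection $P$ onto the span of the ranges of $Y_0,\dots,Y_{M-1}$ has rank at most $q^M$. For $q^M\le N<q^{M+1}$ we get $\sigma_N(Y)\ge\Tr(PY)\ge M\mu(E)$. Hence $\sigma_N(Y)/\log N\to\mu(E)/\log q$. Finally $k(\alpha)=\log q$ by Theorems \ref{t:lower} and \ref{t:upper}.
\end{proof}

\begin{example}
Let $\theta$ be the odometer on $\{0,1\}^{\mathbb{N}}$, with the product of the measures $(p,1-p)$, where $0<p<1$. For $p=1/2$ the measure is invariant, and $\HP(\theta)=0$ by \eqref{e:voic}. For $p\ne1/2$ the unique invariant probability is singular to $\mu$, so $\HP(\theta)=\infty$.
\end{example}

\begin{example}\label{x:rot}
Let $\ZZ^2$ act on the circle by two rotations whose angles are rationally independent of each other and of $2\pi$. Each generator has perturbation entropy $0$ by \eqref{e:voic}. The action has infinite perturbation entropy by Corollary \ref{c:free}.
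\end{example}

\begin{remark}
Theorem \ref{t:main} requires $\mu$ to be non-atomic. For the shift on $\ell^2(\ZZ)$, the diagonal operators with entries $(1-|j|/R)_+$ commute with all multiplication operators. Their commutators with the shift have Macaev norm $O(R^{-1}\log R)$, so $\HP=0$. Up to isomorphism, this is the only ergodic automorphism of a space with atoms that has no equivalent invariant probability. Thus, among ergodic automorphisms with no equivalent invariant probability, $\HP$ detects only whether the space is atomic.
\end{remark}

\end{document}
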